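\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CP}{\mathbb P}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\divi}{\operatorname{div}}
\newcommand{\Char}{\operatorname{char}}

\begin{document}

\title[Two rational points and Bloch's map]{Two rational points that Bloch's map does not separate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alexandrou and Schreieder proved that Bloch's map, extended to arbitrary ground fields, need not be injective on torsion zero-cycles of threefolds.
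We give a short new proof, in which the cycle is the difference of two rational points on an explicit smooth hypersurface in $\CP^4$.
A single specialization shows that the cycle is nonzero.
Its image never has to be computed, because for such hypersurfaces the whole target of Bloch's map vanishes over fields of cohomological dimension one.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $\ell$, and consider a smooth projective variety $X$ over a field of characteristic different from $\ell$.
Alexandrou and Schreieder \cite{AS} attach to $X$ a homomorphism
\begin{equation}\label{eq:lambda}
\lambda_X^i:\CH^i(X)[\ell^\infty]\longrightarrow \frac{H^{2i-1}(X,\Q_\ell/\Z_\ell(i))}{M^{2i-1}(X)}
\end{equation}
on the $\ell$-power torsion of the Chow group.
The subgroup $M^{2i-1}(X)$ consists of the classes that come from $\Q_\ell$-classes of coniveau $i-1$ over finitely generated subfields; see Section \ref{subsec:lambda}.

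Over an algebraically closed field, \eqref{eq:lambda} is the map of Bloch \cite{bloch}, and its injectivity on zero-cycles is the $\ell$-primary part of Roitman's theorem \cite{roitman}.
Injectivity on zero-cycles also holds over finite fields \cite{KS,CTSS}, and $\lambda^1_X$ and $\lambda^2_X$ are injective over every field \cite[Theorem 1.1]{AS}.
The main result of \cite{AS}, Theorem 1.2 there, says that every field of characteristic different from $\ell$ has a finitely generated extension over which $\lambda^3_X$ fails to be injective for some smooth projective threefold $X$.
We give a simpler proof of this result, in the following more precise form.

\begin{theorem}\label{thm:main}
For every field $k$ and every prime $\ell\neq\Char k$, there are a finite extension $K$ of $k(s,t)$, a smooth hypersurface $X\subset\CP^4_K$ and points $P,Q\in X(K)$ such that $[P]-[Q]$ is a nonzero element of $\CH^3(X)[\ell^\infty]$ and $\lambda_X^3([P]-[Q])=0$.
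\end{theorem}

The hypersurface has degree $d=\ell^3$ and equation
\begin{equation}\label{eq:X}
(x_0x_1^{\ell-1})^{\ell^2}+t\,g(x_0,x_1)+s\,x_2^{d}+s^2x_3^{d}+s^3x_4^{d}=0,
\end{equation}
where $g$ is the product of $x_0x_1$ with any irreducible binary form of degree $d-2$ over the prime field.
The points are
\begin{equation}\label{eq:PQ}
P=(1:0:0:0:0)\quad\text{and}\quad Q=(0:1:0:0:0).
\end{equation}

The proof rests on two observations.
First, over the field $\overline{k(t)}(s)$ the target of $\lambda^3$ is zero for every smooth hypersurface in $\CP^4$, because the complement of the hypersurface is affine.
Second, on the fibre $t=0$ of \eqref{eq:X}, every branch of a curve through $P$ has a residue field of degree divisible by $\ell$.
On that fibre, the coefficient of $P$ modulo $\ell$ is therefore an invariant of rational equivalence, and it separates $P$ from $Q$.
This invariant survives all finite extensions of $k(t)$, so the two observations can be combined.

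The only earlier proof known to us, the one in \cite{AS}, uses the product of a surface and an elliptic curve.
It requires a formula for $\lambda$ on exterior products \cite[Lemma 3.6]{AS}, a version over non-closed fields of Schoen's argument with elliptic surfaces (\cite{schoen}, \cite[Proposition 5.1]{AS}), and a counterexample to the integral Hodge and Tate conjectures \cite[Proposition 6.1]{AS}.
None of these is needed here, and we take only definitions from \cite{AS}.
The two proofs share one elementary valuation computation, which goes back to Hassett--Tschinkel and Totaro \cite{totaro} and is reproved in Lemma \ref{lem:index}.
Our degeneration is of the kind that Koll\'ar \cite{kollar} used to separate R-equivalence classes on quartics.

Examples with a rational point were obtained in \cite[Theorem 1.5]{AS} for $\ell=2$ in characteristic zero, by a separate construction based on work of Parimala and Suresh.
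Theorem \ref{thm:main} provides them for every $\ell$ and in every characteristic different from $\ell$.
The same holds for Jannsen's cycle class map \cite{jannsen}.

\begin{corollary}\label{cor:jannsen}
In Theorem \ref{thm:main}, one can arrange in addition that the cycle class of $[P]-[Q]$ in $H^6_{cont}(X,\Z_\ell(3))$ is zero.
\end{corollary}

Other torsion cycles in the kernel of Jannsen's map are due to Scavia--Suzuki \cite{SS} and Colliot-Th\'el\`ene--Scavia \cite{CTS}, who also exploit bounds on the cohomological dimension of the ground field; see also \cite{kahn}.
The examples of \cite{CTS} are zero-cycles on geometrically rational surfaces, so they are detected by $\lambda^2$.

Whether $\lambda_X^{\dim X}$ is injective for all geometrically rationally connected $X$ was left open in \cite{AS}.
Applied to a cubic surface of Colliot-Th\'el\`ene and Madore \cite{CTM}, our argument shows that it is not.
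This by-product plays no role in the proof of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:quartic}
For $\ell=3$, the map $\lambda_X^3$ has a nonzero kernel for some smooth quartic threefold $X$ with a rational point over a finitely generated extension of $\Q$.
\end{theorem}

\section{Preliminaries}

\subsection{Conventions}
Throughout, $\ell$ is invertible in the ground field and $\Lambda:=\Q_\ell/\Z_\ell$.
Cohomology with torsion coefficients is \'etale cohomology, and $H^\ast_{cont}$ is the continuous \'etale cohomology of \cite{jannsen}.
We write $\cd_\ell F$ for the $\ell$-cohomological dimension of a field $F$.
The letter $h$ denotes the hyperplane class of $\CP^4$, as well as its restriction to a hypersurface.
Extension of the ground field is indicated by a subscript.

\subsection{The map \texorpdfstring{$\lambda^3_X$}{lambda}}\label{subsec:lambda}
We recall the definitions of \cite[\S 3.1 and \S 4.1]{AS} for a smooth projective threefold $X$ over a field $K$.
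Denote the target of $\lambda^3_X$ by
$$
T(X):=H^5(X,\Lambda(3))/M^5(X).
$$

Suppose first that $K$ is finitely generated over its prime field.
Then $M^5(X)$ is the image of the group of those classes in $H^5_{cont}(X,\Q_\ell(3))$ that vanish outside a closed subset of dimension at most one.
Let $z$ be a zero-cycle with $\ell^rz=\sum_j\divi(\phi_j)$, where the $\phi_j$ are rational functions on integral curves $C_j\subset X$.
The residues of the Kummer classes of the $\phi_j$ add up to zero modulo $\ell^r$.
These classes thus define an element of $H^5_C(X,\mu_{\ell^r}^{\otimes 3})$, where $C=\bigcup_j C_j$, and $\lambda_X^3(z)$ is the negative of its image in $T(X)$.

For general $K$, one descends $X$ to a finitely generated subfield, and defines $M^5(X)$ and $\lambda_X^3$ as the direct limits over all finitely generated subfields of $K$ containing that one.

Apart from the definition of $M^5(X)$, we use only two formal properties.
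\begin{enumerate}[label=(\alph*)]
\item\label{item:natural} The map $\lambda^3$ commutes with extension of the ground field.
\item\label{item:limit} If $F$ is a directed union of extensions $K_j$ of $K$, then $T(X_F)=\varinjlim_j T(X_{K_j})$.
\end{enumerate}
Property \ref{item:natural} is built into the definition as a direct limit.
Property \ref{item:limit} holds because \'etale cohomology with coefficients in $\Lambda(3)$ commutes with such limits and each finitely generated subfield of $F$ lies in some $K_j$.

\subsection{Standard results}
Besides Kummer theory, the Gysin sequence and the cohomology of projective space, the proof of Theorem \ref{thm:main} uses three textbook facts.
\begin{enumerate}[label=(S\arabic*)]
\item\label{item:tsen} If $\Omega$ is algebraically closed, then $\cd_\ell\Omega(s)\leq 1$ by Tsen's theorem; see \cite[II.3]{serre}.
\item\label{item:affine} If $U$ is an affine variety of dimension $n$ over a separably closed field, then $H^j(U,\Lambda(i))=0$ for $j>n$; see \cite[Theorem VI.7.2]{milne}.
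Over a field $F$ with $\cd_\ell F\leq 1$, the same vanishing therefore holds for $j>n+1$, by the Hochschild--Serre spectral sequence.
\item\label{item:sp} Let $\mathcal X$ be a flat projective scheme over a discrete valuation ring, with generic fibre $X$ and special fibre $Y$.
There is a specialization homomorphism $\CH_0(X)\to\CH_0(Y)$, which sends the class of a rational point to the class of its reduction; see \cite[\S 20.3]{fulton}.
No regularity of $\mathcal X$ or $Y$ is required.
\end{enumerate}

\section{Hypersurfaces over fields of cohomological dimension one}

\begin{proposition}\label{prop:vanishing}
Let $F$ be an infinite field with $\cd_\ell F\leq 1$, and let $X\subset\CP^4_F$ be a smooth hypersurface.
Then $T(X)=0$.
\end{proposition}

\begin{proof}
Let $d$ be the degree of $X$, let $\iota:X\to\CP^4_F$ be the inclusion, and put $U=\CP^4_F\setminus X$.
Consider the Gysin sequence
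$$
H^6(U,\Lambda(4))\longrightarrow H^5(X,\Lambda(3))\stackrel{\iota_\ast}{\longrightarrow}H^7(\CP^4_F,\Lambda(4)).
$$
Since $U$ is affine of dimension four, the first group vanishes by \ref{item:affine}.
Hence $\iota_\ast$ is injective.
Since $\cd_\ell F\leq 1$, the last group is
$$
\bigoplus_{j=0}^3H^{7-2j}(F,\Lambda(4-j))\cup h^j=H^1(F,\Lambda(1))\cup h^3 .
$$
By Kummer theory, $H^1(F,\Lambda(1))=F^\ast\otimes\Lambda$, which is a divisible group.

Now let $\alpha\in H^5(X,\Lambda(3))$.
By divisibility, $\iota_\ast\alpha=d\beta\cup h^3$ for some $\beta\in F^\ast\otimes\Lambda$.
The projection formula gives $\iota_\ast(\beta\cup h^2)=d\beta\cup h^3$ as well, and so
$$
\alpha=\beta\cup h^2 .
$$

Write $\beta=a\otimes\ell^{-r}$ with $a\in F^\ast$, and choose a plane $\Pi\subset\CP^4_F$ not contained in $X$.
Let $F'\subset F$ be a finitely generated subfield containing $a$, over which $X$ and $\Pi$ have models $X'$ and $\Pi'$ in $\CP^4_{F'}$.
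If $(a)\in H^1_{cont}(F',\Z_\ell(1))$ is the Kummer class of $a$, then $\alpha$ is the image of
$$
\ell^{-r}\cdot(a)\cup h^2\in H^5_{cont}(X',\Q_\ell(3)).
$$
This class vanishes outside the curve $X'\cap\Pi'$, because $h^2$ is the restriction of the class of $\Pi'$.
Hence $\alpha\in M^5(X)$.
\end{proof}

\begin{remark}
This is where dimension three is needed.
For a surface in $\CP^3_F$, the kernel of the corresponding Gysin map is controlled by $H^4$ of an affine threefold over $F$, which lies just outside the range of \ref{item:affine}.
\end{remark}

\begin{corollary}\label{cor:kill}
Let $X$ be a smooth hypersurface in $\CP^4$ over a field $K_0$, and let $z\in\CH_0(X)[\ell^\infty]$.
Let $F\supset K_0$ be an infinite field with $\cd_\ell F\leq 1$.
Then $\lambda^3_{X_K}(z_K)=0$ for some subfield $K\subset F$ that is finitely generated over $K_0$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:vanishing} and property \ref{item:limit}, the element $\lambda_X^3(z)\in T(X)$ maps to zero in $T(X_K)$ for some such $K$.
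By property \ref{item:natural}, its image there is $\lambda^3_{X_K}(z_K)$.
\end{proof}

\section{A degeneration in the style of Koll\'ar}

In \cite{kollar}, Koll\'ar specializes a quartic over $\Q(t)$ to one defined by a sum of squares of quadrics.
The rational points of the special fibre are then confined to the common zeros of the quadrics.
We replace the sum of squares by a form that has no nontrivial zero in any extension of degree prime to $\ell$; this gives control over rational equivalence.
The form is the one from \cite[Theorem 2.1]{totaro} and \cite[\S 6]{AS}.

\begin{lemma}\label{lem:index}
Let $\kappa$ be a field.
Every closed point of the surface
$$
S=\{y_0^{\ell^2}+s\,y_1^{\ell^2}+s^2y_2^{\ell^2}+s^3y_3^{\ell^2}=0\}\subset\CP^3_{\kappa(s)}
$$
has degree divisible by $\ell$.
\end{lemma}

\begin{proof}
Let $E/\kappa(s)$ be a finite extension of degree prime to $\ell$.
On the regular projective $\kappa$-curve with function field $E$, the divisor of zeros of $s$ has degree $[E:\kappa(s)]$.
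So there is a valuation $v:E^\ast\to\Z$ with $v(s)$ prime to $\ell$.
For $y_i\in E^\ast$ we have $v(s^iy_i^{\ell^2})\equiv i\,v(s)\pmod{\ell^2}$.
These residues are distinct for $i=0,1,2,3$, because $\ell^2\geq4$.
A nonempty sum of nonzero terms with distinct valuations is nonzero, and so $S(E)=\emptyset$.
\end{proof}

The next lemma turns this divisibility into an invariant of zero-cycles.
The link between multiplicities at a singular point and degrees of closed points is studied in much greater generality by Gabber, Liu and Lorenzini \cite{GLL}.

\begin{lemma}\label{lem:coefficient}
Let $Y$ and $S$ be projective schemes over a field $F$, and assume that every closed point of $S$ has degree divisible by $\ell$.
Let $P\in Y(F)$ be a point with an open neighbourhood $V$ that admits an $F$-morphism $V\setminus\{P\}\to S$.
Then taking the coefficient of $P$ in a zero-cycle induces a homomorphism $\CH_0(Y)\to\Z/\ell$.
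\end{lemma}

\begin{proof}
Let $C\subset Y$ be an integral curve through $P$, with normalization $\nu:\tilde C\to C$, and let $\phi\in F(C)^\ast$.
Since $\tilde C$ is a regular curve and $S$ is projective, the induced rational map $\tilde C\dashrightarrow S$ is a morphism.
Hence every closed point $w\in\tilde C$ has degree divisible by $\ell$.
The coefficient of the rational point $P$ in $\divi_C(\phi)=\nu_\ast\divi_{\tilde C}(\phi)$ is
$$
\sum_{\nu(w)=P}\ord_w(\phi)\cdot[F(w):F],
$$
and so it is divisible by $\ell$.
\end{proof}

\begin{proposition}\label{prop:cycle}
Let $k$ be a field with $\Char k\neq\ell$, and let $X\subset\CP^4_{k(s,t)}$ be the hypersurface \eqref{eq:X} of degree $d=\ell^3$.
Put $z=[P]-[Q]\in\CH_0(X)$, with $P$ and $Q$ as in \eqref{eq:PQ}.
Then:
\begin{enumerate}
\item $X$ is smooth;
\item $d\cdot z=0$;
\item $z_{L(s)}\neq0$ for every finite extension $L/k(t)$.
\end{enumerate}
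\end{proposition}

\begin{proof}
Put $f=(x_0x_1^{\ell-1})^{\ell^2}+tg$.
This binary form is divisible by $x_0x_1$, so $P$ and $Q$ lie on $X$.

(1) Prime fields are perfect, so $g$ has no multiple zero.
The discriminant of $f$ is a polynomial in $t$ whose leading coefficient is the discriminant of $g$.
Hence $f$ has no multiple zero either.
Since $d$ is invertible in $k$, the Jacobian criterion shows that a singular geometric point of $X$ satisfies $x_2=x_3=x_4=0$ and gives a multiple zero $(x_0:x_1)$ of $f$.
So there is no such point.

(2) On each of the lines $\{x_1=x_3=x_4=0\}$ and $\{x_0=x_3=x_4=0\}$, the equation of $X$ restricts to $s\,x_2^d=0$.
The first line therefore cuts out $d[P]$ and the second cuts out $d[Q]$.
The two lines are rationally equivalent in $\CP^4$, and so $d\cdot z=0$.

(3) Let $A\subset L$ be the discrete valuation ring of an extension of the $t$-adic valuation of $k(t)$, with maximal ideal $\mathfrak m$ and residue field $\kappa$.
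The localization $R$ of $A[s]$ at the prime ideal $\mathfrak mA[s]$ is a discrete valuation ring with fraction field $L(s)$ and residue field $\kappa(s)$.
Equation \eqref{eq:X} defines a flat projective $R$-scheme with generic fibre $X_{L(s)}$ and special fibre
$$
Y=\{(x_0x_1^{\ell-1})^{\ell^2}+s\,(x_2^{\ell})^{\ell^2}+s^2(x_3^{\ell})^{\ell^2}+s^3(x_4^{\ell})^{\ell^2}=0\}\subset\CP^4_{\kappa(s)} .
$$
By \ref{item:sp}, the class $z_{L(s)}$ specializes to $[P]-[Q]\in\CH_0(Y)$.

The only common zeros of the four forms in parentheses are $P$ and $Q$.
These forms thus define a morphism
$$
(x_0x_1^{\ell-1}:x_2^\ell:x_3^\ell:x_4^\ell):\ Y\setminus\{P,Q\}\longrightarrow S
$$
to the surface of Lemma \ref{lem:index}.
By Lemma \ref{lem:coefficient}, applied with $V=Y\setminus\{Q\}$, the coefficient of $P$ gives a homomorphism $\CH_0(Y)\to\Z/\ell$.
It sends $[P]-[Q]$ to $1$, and so $z_{L(s)}\neq0$.
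\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $X$ and $z$ over $K_0=k(s,t)$ as in Proposition \ref{prop:cycle}.
Then $X$ is a smooth hypersurface in $\CP^4$, hence a geometrically integral smooth projective threefold, and $\ell^3z=0$.
The field $F=\overline{k(t)}(s)$ satisfies $\cd_\ell F\leq1$ by \ref{item:tsen}.
Corollary \ref{cor:kill} gives a subfield $K\subset F$, finitely generated over $K_0$, with $\lambda^3_{X_K}(z_K)=0$.
This subfield lies in $L(s)$ for some finite extension $L/k(t)$.
Hence $K/K_0$ is finite, and $z_K\neq0$ by Proposition \ref{prop:cycle}(3).
So $X_K$ has the required properties.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:jannsen}]
Keep the notation of the previous proof.
Since $\ell^3z=0$, the class $\cl(z)\in H^6_{cont}(X,\Z_\ell(3))$ is the image of some $\alpha\in H^5(X,\Lambda(3))$ under the Bockstein map.
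By Proposition \ref{prop:vanishing} and property \ref{item:limit}, we may enlarge $K$ by a finite extension inside $F$ so that $\alpha_K\in M^5(X_K)$.
The conclusions of the previous proof still hold for this $K$.
Now $\alpha_K$ lifts to $H^5_{cont}(X_K,\Q_\ell(3))$, so its Bockstein image $\cl(z_K)$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quartic}]
By \cite{CTM}, there are a field $E$ of characteristic zero and cohomological dimension one and a smooth cubic surface $S=\{\Phi(x_1,\dots,x_4)=0\}$ over $E$ with no zero-cycle of degree one.
As $S$ has a zero-cycle of degree three, all its closed points have degree divisible by $3$.
Let $E_0\subset E$ be the field generated by the coefficients of $\Phi$.
Over $K_0=E_0(t)$, consider the quartic threefold
$$
X=\{x_0\Phi+t\,(x_0^3x_1+x_0x_1^3+x_2^4+x_3^4+x_4^4)=0\}\subset\CP^4_{K_0}.
$$
It contains the points \eqref{eq:PQ}, and it is smooth because the member $t=\infty$ of the pencil is smooth.
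Being Fano, it is geometrically rationally connected \cite{KMM}.
So $[P]-[Q]$ vanishes over a finite extension of $K_0$, and is therefore torsion.
Choose an integer $e$ prime to $3$ such that $z=e([P]-[Q])$ lies in $\CH_0(X)[3^\infty]$.

The field $F=\bigcup_nE((t^{1/n}))$ is henselian, with divisible value group and residue field $E$ of characteristic zero.
It thus has the same absolute Galois group as $E$.
By Corollary \ref{cor:kill}, $\lambda^3_{X_K}(z_K)=0$ for a finitely generated field $K$ with $K_0\subset K\subset E((t^{1/n}))$ for some $n$.

Over $E[[t^{1/n}]]$, the equation of $X$ has special fibre $Y=\{x_0\Phi=0\}$.
The open subset $Y\cap\{x_0\neq0\}$ is the affine cone over $S$ with vertex $P$, so Lemma \ref{lem:coefficient} applies.
The specialization of $z$ has coefficient $e\not\equiv0\pmod 3$ at $P$, and hence $z_K\neq0$.
\end{proof}

\end{document}
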